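# Closed-form Calderón operators for screens with corners, holes and junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-layer and hypersingular operators have closed-form inverses on the disk. On every polyhedral screen without point contacts, we construct one elementary kernel that inverts, up to spectral equivalence, the energy forms of the hypersingular, single-layer and electric field integral equations. Junctions and arbitrary topology are allowed. The kernel gives explicit preconditioners with uniformly bounded condition numbers on all shape-regular meshes. We also prove quasi-optimal convergence of the RWG method for electromagnetic scattering on these screens. Finally, we prove closed-form Calderón identities, modulo compact operators, on smooth screens of any shape.

## 1. Introduction

On a closed surface, the single-layer operator V and the hypersingular operator W precondition each other. On a screen their energy spaces are no longer dual, and this fails. Hiptmair, Jerez-Hanckes and Urzúa-Torres [1] found exact inverses on the disk, with the aim of preconditioning general screens.

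**Best previous results.**

- *Manifolds.* Transporting the disk formulas gives mesh-independent preconditioners on screens parametrized over a disk [2, 4], including for the electric field integral equation (EFIE) [3]. See also [5]. Given a suitable operator of opposite order on a manifold, Stevenson and van Venetië [6] obtain uniform scalar preconditioners on all shape-regular meshes.
- *Junctions.* Claeys and Hiptmair [7] developed the continuous theory, which was discretized in [8]. Cools and Urzúa-Torres [9] obtained polylogarithmic condition numbers for acoustics on a restricted class of geometries. Averseng, Claeys and Hiptmair [10], using [11], proved the bound $C(1+\log^2(H/h))$ for the Laplace hypersingular equation.
- *EFIE convergence.* Buffa and Christiansen [12] proved it on Lipschitz screens, which have no junctions.
- *Second-kind equations.* Bruno and Lintner [13] proved a generalized Calderón formula for arcs and tested its three-dimensional analogue numerically.

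**What is new.** To my knowledge, none of the following was known.

1. A closed-form kernel giving spectrally equivalent inverses for all three energy forms on screens with arbitrary junctions (Theorem 1).
2. Preconditioners on such screens with no logarithmic loss, for acoustics and electromagnetism. They need no parametrization, mesh hierarchy, dual mesh or inner solve (Theorem 2).
3. Stability and quasi-optimal convergence of the discrete EFIE with junctions, uniformly as the frequency tends to zero (Theorem 3).
4. Closed-form identities of the type "identity plus compact" on smooth screens of any shape and topology (Theorem 4).

The main idea is to pull the two sides of the screen apart in extra dimensions and use the Coulomb kernel there. On a two-dimensional set, this kernel gives the $H^{-1/2}$ norm in every codimension.

The two-sided "inflated screen" comes from [7, 8]. Adding a diagonal term to an operator of opposite order follows [6]. The passage from scalar to vector problems follows the auxiliary space idea of Hiptmair and Xu [14].

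## 2. Results

### 2.1 Screens and energy spaces

A *multi-screen* $\Gamma\subset\mathbb R^3$ is a finite union of closed triangles, called *panels*. Any two panels are disjoint or meet in a common vertex or edge. Two panels with a common edge form a *hinge*.

Our only assumption is that there are **no point contacts**: any two panels containing a vertex $a$ are joined by a chain of hinges whose panels all contain $a$. Any number of panels may share an edge, and $\Gamma$ need not be orientable. Its components are denoted $\Gamma_c$. Fix an arbitrary unit normal $n$ on each panel.

We identify a function $f$ on $\Gamma$ with the distribution $f\,dS$. The operators div and curl act on distributions in $\mathbb R^3$. Put $Cu=\operatorname{curl}(un)$ and

$$
\begin{aligned}
X_V&=\{\sigma\in H^{-1}(\mathbb R^3):\operatorname{supp}\sigma\subset\Gamma\},\\
X_W&=\{u\in L^2(\Gamma):Cu\in X_V^3\},\\
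X_E&=\{j\in X_V^3:\operatorname{div}j\in X_V\}.
\end{aligned}
$$

With $G_k(x)=e^{ik|x|}/(4\pi|x|)$, the single-layer, hypersingular and EFIE forms are

$$
\begin{aligned}
\mathsf V_k(\sigma,\sigma')&=\langle G_k*\sigma,\overline{\sigma'}\rangle,\\
\mathsf W_k(u,u')&=\mathsf V_k(Cu,Cu')-k^2\mathsf V_k(un,u'n),\\
\mathsf E_k(j,j')&=\mathsf V_k(\operatorname{div}j,\operatorname{div}j')-k^2\mathsf V_k(j,j').
\end{aligned}
$$

The norm $\|\sigma\|_V=\mathsf V_0(\sigma,\sigma)^{1/2}$ is equivalent on $X_V$ to the $H^{-1}$ norm. The other energy norms are

$$
\|u\|_W^2=\|Cu\|_V^2+\|un\|_V^2,\qquad
\|j\|_{E,k}^2=\|\operatorname{div}j\|_V^2+k^2\|j\|_V^2 .
$$

When $k$ is not specified, $X_E$ carries $\|\cdot\|_{E,1}$.

These are the jump spaces of [7]. The elements $\sigma,u,j$ are the jumps of fields in $H(\operatorname{div})$, $H^1$, $H(\operatorname{curl})$ of $\mathbb R^3\setminus\Gamma$, namely of $-\nabla G_0*\sigma$, $-\operatorname{div}G_0*(un)$ and $\operatorname{curl}G_0*j$.

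### 2.2 The kernel

Each point $x$ of a panel has two sides $x^\pm$, where $n$ points into the side $x^+$. The panels containing an edge divide the nearby space into wedges. Along that edge, glue the two sides bounding each wedge. This gives a closed polyhedral surface $\Sigma$, the inflated screen. Let $\rho$ be its path metric, truncated at 1.

Fix any bi-Lipschitz embedding $\Phi:\Sigma\to\mathbb R^M$, $M\ge3$, and define

$$
\boxed{\,K(x,y)=\sum_{\epsilon,\epsilon'=\pm}\frac{\epsilon\epsilon'}{|\Phi(x^\epsilon)-\Phi(y^{\epsilon'})|}\,}
\qquad
b(f)=\iint_{\Gamma\times\Gamma}K(x,y)\,f(x)\cdot\overline{f(y)} .
$$

An explicit embedding always exists. Let $\lambda_a$ be the hat functions of the barycentric subdivision of $\Sigma$, and take

$$\Phi(x^\pm)=\big(x,(\lambda_a(x^\pm))_a\big).$$

This is a piecewise linear embedding of a finite simplicial complex, so it is bi-Lipschitz. At most six hat functions enter each distance.

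If $\Gamma$ is a connected oriented surface with nonempty boundary, one can simply take $\Phi(x^\pm)=(x,\pm d(x))$, where $d=\operatorname{dist}(\cdot,\partial\Gamma)$. Then

$$
K(x,y)=\frac{2}{\sqrt{|x-y|^2+(d(x)-d(y))^2}}-\frac{2}{\sqrt{|x-y|^2+(d(x)+d(y))^2}} .
$$

**Theorem 1.** For $f\in L^2(\Gamma)$, $\phi\in C^\infty(\mathbb R^3)$ and $E\in C^\infty(\mathbb R^3)^3$,

$$
\begin{aligned}
\text{(a)}\quad&\|f\|_{X_W'}^2\simeq b(f),\\
\text{(b)}\quad&\|\phi\|_{X_V'}^2\simeq b(n\times\nabla\phi)+\sum_c\Big|\int_{\Gamma_c}\phi\Big|^2,\\
\text{(c)}\quad&\|E\|_{X_E'}^2\simeq b(n\times E)+b(n\cdot\operatorname{curl}E).
\end{aligned}
$$

The constants depend only on $\Gamma$ and $\Phi$.

These test functions are dense in the dual spaces. The left sides are the quadratic forms of the exact inverses of the energy operators.

### 2.3 The preconditioners

Consider any conforming triangulation of $\Gamma$ that refines the panels and has all angles at least $\theta>0$. Arbitrary local refinement is allowed. Write $h_t,h_e,h_a$ for the local mesh size at a triangle, edge or vertex, and $h=\max h_t$. We use the lowest-order spaces.

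- $V_h$ consists of the piecewise constants, with basis $1_t$.
- $E_h$ is the RWG space. Its elements are tangential fields $\alpha+\beta x$ on each triangle, with $\beta$ scalar, whose outgoing fluxes sum to zero at every edge.
- $W_h$ consists of the piecewise affine $u$ with $\sum_{t\supset e}u|_t\,\tau_t=0$ on every edge $e$. Here $\tau_t$ is the unit tangent of $\partial t$ oriented by $n$. On an oriented manifold, these are the continuous functions vanishing on the boundary.

For piecewise affine $u$, Stokes' theorem gives

$$Cu=\nabla_\Gamma u\times n+\sum_t u|_t\,\tau_t\,ds_{\partial t}.\tag{1}$$

Thus $u\in W_h$ exactly when the line terms cancel. Also $CW_h\subset E_h$ and $\operatorname{div}E_h\subset V_h$.

The constraints on $W_h$ say that each vector $(u|_t(a))_{t\ni a}$ lies in a certain subspace $\mathcal C_a$. Orthonormal bases of the $\mathcal C_a$ give a basis of $W_h$. Likewise, orthonormal bases of the zero-sum flux vectors at each edge give a basis of $E_h$.

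Let $A$ map piecewise affine functions to $W_h$ by orthogonal projection onto $\mathcal C_a$ at each vertex. Let $\Pi$ be RWG interpolation, which preserves edge fluxes. Define:

- $\mathbf B_{tt'}=|t|^{-1}|t'|^{-1}\int_t\int_{t'}K$;
- $\mathbf A,\mathbf C,\mathbf D$, the sparse matrices of $A:V_h\to W_h$, $C:W_h\to E_h$ and $\operatorname{div}:E_h\to V_h$;
- $\mathbf L_i$, the sparse matrix of $u\mapsto\Pi(u\,n\times\mathbf e_i)$ from $W_h$ to $E_h$, for $i=1,2,3$;
- $\mathbf O$, whose columns represent the functions $1_{\Gamma_c}$;
- $\mathbf Z$, whose columns represent a fixed basis of the divergence-free RWG fields of the panel mesh.

Set

$$
\begin{aligned}
\mathbf P_W&=\mathbf A\mathbf B\mathbf A^T+\operatorname{diag}(h_a^{-1}),\\
\mathbf R&=\textstyle\sum_i\mathbf L_i\mathbf P_W\mathbf L_i^T+\operatorname{diag}(h_e),\\
\mathbf P_V&=\mathbf D\mathbf R\mathbf D^T+\mathbf O\mathbf O^T,\\
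\mathbf P_E&=\mathbf R+k^{-2}\big(\mathbf C\mathbf P_W\mathbf C^T+\mathbf Z\mathbf Z^T\big).
\end{aligned}
$$

**Theorem 2.** Let $0<k\le k_0$. If $\mathbf x$ is the coefficient vector of $x\in W_h$, $V_h$ or $E_h$, then respectively

$$
\mathbf x^*\mathbf P_W^{-1}\mathbf x\simeq\|x\|_W^2,\qquad
\mathbf x^*\mathbf P_V^{-1}\mathbf x\simeq\|x\|_V^2,\qquad
\mathbf x^*\mathbf P_E^{-1}\mathbf x\simeq\|x\|_{E,k}^2 .
$$

The constants depend only on the fixed geometric data, $\theta$ and $k_0$. In particular, the preconditioned Galerkin matrices of $\mathsf V_0$ have uniformly bounded condition numbers. So do those of $\mathsf W_0$ if $\mathbb R^3\setminus\Gamma$ is connected.

A bi-Lipschitz map of $\mathbb R^3$ induces isomorphisms of $H^1$, $H(\operatorname{curl})$ and $H(\operatorname{div})$, hence of the jump spaces. Theorem 2 therefore holds, with the same matrices, for parametric elements on any curved screen that is the image of $\Gamma$ under such a map.

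**Theorem 3.** Let $\mathbb R^3\setminus\Gamma$ be connected and $k>0$. There is $h_0>0$ such that for $h\le h_0$ the forms $\mathsf V_k,\mathsf W_k,\mathsf E_k$ satisfy inf-sup conditions on $V_h,W_h,E_h$ with mesh-independent constants. The Galerkin solutions are quasi-optimal and converge in the energy norm as $h\to0$.

For each Galerkin matrix $\mathbf G$ and its preconditioner $\mathbf P$, the singular values of $\mathbf P^{1/2}\mathbf G\mathbf P^{1/2}$ lie in a mesh-independent compact subset of $(0,\infty)$. For the EFIE, $h_0$ and all constants are uniform in $0<k\le k_0$.

If $\Gamma$ encloses cavities, the proof applies at each fixed $k$ for which the form is injective.

### 2.4 Smooth screens

Now let $\Gamma$ be a smoothly bounded subdomain of a smooth closed surface. Choose $\varrho\in C^\infty(\overline\Gamma)$, positive in $\Gamma$, with $\varrho=0$ and $|\nabla_\Gamma\varrho|=2$ on $\partial\Gamma$. Define

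$$
\overline Vf(x)=\frac2{\pi^2}\int_\Gamma\arctan\!\Big(\frac{\sqrt{\varrho(x)\varrho(y)}}{|x-y|}\Big)\frac{f(y)}{|x-y|}\,dS_y,
$$

$$
\langle\overline Wv,v'\rangle=\langle\overline V(n\times\nabla v),n\times\nabla v'\rangle .
$$

On the unit disk with $\varrho=1-|x|^2$, the operator $\overline V$ is that of [1], up to our sign convention $W\ge0$. Let $V_k,W_k$ be the operators of the forms $\mathsf V_k,\mathsf W_k$.

**Theorem 4.** The operators $\overline V:H^{-1/2}(\Gamma)\to\widetilde H^{1/2}(\Gamma)$ and $\overline W:H^{1/2}(\Gamma)\to\widetilde H^{-1/2}(\Gamma)$ are bounded. For every $k\ge0$,

$$
\overline VW_k=I+\text{compact},\qquad
(3\overline W-2\overline WV_k\overline W)\,V_k=I+\text{compact},
$$

on $\widetilde H^{1/2}(\Gamma)$ and $\widetilde H^{-1/2}(\Gamma)$ respectively.

The simpler identity $\overline WV_k=I+\text{compact}$ is false even on the disk, as Section 7 shows.

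## 3. Traces and the proof of Theorem 1(a)

For $S=\Sigma$, or for $S=\Gamma$ with $\rho$ the Euclidean distance, define $H^{1/2}(S)$ by

$$
\|v\|_{1/2,S}^2=\|v\|_{L^2(S)}^2+\iint_{S\times S}\frac{|v(p)-v(q)|^2}{\rho(p,q)^3}.
$$

We use the Jonsson–Wallin trace theorem [15, Ch. VII]. *Let a compact set $S\subset\mathbb R^M$, $M\ge3$, carry a measure that gives mass $\simeq r^2$ to balls of radius $r\le1$ centred on $S$. Then restriction maps $H^{(M-1)/2}(\mathbb R^M)$ boundedly onto $H^{1/2}(S)$.*

It applies to $\Gamma$ and to $\Phi(\Sigma)$. In particular, Lipschitz functions are dense in $H^{1/2}(\Sigma)$.

**Lemma 1.**

(i) For $g\in L^2(\Sigma)$,
$$\iint_{\Sigma\times\Sigma}\frac{g(p)\overline{g(q)}}{|\Phi(p)-\Phi(q)|}\simeq\|g\|_{H^{1/2}(\Sigma)'}^2 .$$

(ii) $X_V=H^{1/2}(\Gamma)'$ with equivalent norms. The inclusion $L^2(\Gamma)\subset X_V$ is dense and compact.

*Proof.* (i) Let $\nu=\Phi_*(g\,dS)$ and $s=(M-1)/2$. By the trace theorem, $\|g\|_{H^{1/2}(\Sigma)'}\simeq\|\nu\|_{H^{-s}}$. The Fourier transform of $|X|^{-1}$ on $\mathbb R^M$ is a positive multiple of $|\xi|^{-2s}$. So the double integral is a multiple of $\int|\hat\nu|^2|\xi|^{-2s}$.

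Since $\nu$ is supported in a fixed compact set, $|\hat\nu(\xi)|\lesssim\|\nu\|_{H^{-s}}$ for $|\xi|\le1$. As $2s<M$, the last integral is equivalent to $\|\nu\|_{H^{-s}}^2$.

(ii) Let $U\in H^1(\mathbb R^3)$ have zero trace on $\Gamma$, and let $N_\varepsilon$ be the $\varepsilon$-neighbourhood of $\Gamma$. Poincaré's inequality on balls centred on $\Gamma$ gives $\|U\|_{L^2(N_\varepsilon)}\lesssim\varepsilon\|\nabla U\|_{L^2(N_{2\varepsilon})}$. Cutting off near $\Gamma$ shows that $U$ is an $H^1$ limit of functions vanishing near $\Gamma$.

Hence $X_V$ is the annihilator of the kernel of the trace, which is $H^{1/2}(\Gamma)'$. The last assertion is dual to the compact injection $H^{1/2}(\Gamma)\subset L^2(\Gamma)$. ∎

The spaces do not change when panels are subdivided. In Lemmas 2–4 we therefore assume that $\Gamma$ is an interior subcomplex of a tetrahedral mesh of a large cube $\Omega$. After a barycentric subdivision, $\Sigma$ is a simplicial complex and every panel belongs to a hinge. A hinge of $\Sigma$ is a pair of its triangles with a common edge.

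**Lemma 2.** For $S=\Gamma$ or $\Sigma$, we have $\|v\|_{1/2,S}^2\simeq\sum_H\|v\|_{1/2,H}^2$, where $H$ runs over the hinges of $S$.

*Proof.* Disjoint pairs of triangles are controlled by the $L^2$ norm. It remains to treat triangles $F,F'$ meeting only at a vertex $a$. There $\rho(p,q)\gtrsim|p-a|+|q-a|$, so

$$
\iint_{F\times F'}\frac{|v(p)-v(q)|^2}{\rho(p,q)^3}\lesssim\int_{F}\frac{|v(p)|^2}{|p-a|}+\int_{F'}\frac{|v(q)|^2}{|q-a|}.
$$

Extend $v$ from each triangle to its plane and apply Hardy's inequality $\int_{\mathbb R^2}|v|^2/|x|\lesssim\|v\|^2_{H^{1/2}(\mathbb R^2)}$. ∎

Write $[v](x)=v(x^+)-v(x^-)$. For $U\in H^1(\Omega\setminus\Gamma)$, integration by parts on the tetrahedra gives

$$\nabla U=\nabla_{\rm pw}U+[U]\,n\quad\text{in }\mathcal D'(\Omega),\tag{2}$$

where $\nabla_{\rm pw}U\in L^2$ is the gradient off $\Gamma$.

**Lemma 3.** The jump maps $H^{1/2}(\Sigma)$ onto $X_W$, and
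$$\|u\|_W\simeq\min\{\|v\|_{1/2,\Sigma}:[v]=u\}.$$

*Proof.* We first show that the two-sided trace maps $H^1(\Omega\setminus\Gamma)$ boundedly onto $H^{1/2}(\Sigma)$.

A hinge $H$ of $\Sigma$ bounds a wedge at an edge $e$. The tetrahedra containing $e$ in this wedge form a fan. Glued only along consecutive faces, the fan is piecewise affinely equivalent to one reference tetrahedron, sliced about an edge. The hinge corresponds to the two faces at that edge. The ordinary trace theorem and Lemma 2 give boundedness.

Conversely, given $v\in H^{1/2}(\Sigma)$, extend each $v|_H$ to an $H^1$ function $U_H$ on its fan. Let $\mu_a$ be the hat functions of the tetrahedral mesh. For $e=[a,a']$ put

$$\chi_e=\mu_a\mu_{a'}\Big/\sum_{\text{edges }[c,c']}\mu_c\mu_{c'} .$$

These functions sum to one, and $\chi_e$ vanishes on every face not containing $e$. Also $|\nabla\chi_e|\lesssim1/\operatorname{dist}(\cdot,\text{vertices})$. By the three-dimensional Hardy inequality, $\chi_e$ is a multiplier on $H^1$ of each tetrahedron.

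Extend each $\chi_eU_H$ by zero outside its fan, and sum over $H$. The result is a compactly supported $U\in H^1(\mathbb R^3\setminus\Gamma)$ with trace $v$ and norm $\lesssim\|v\|_{1/2,\Sigma}$. By (2), $C[v]=-\operatorname{curl}\nabla_{\rm pw}U$. Hence $\|[v]\|_W\lesssim\|v\|_{1/2,\Sigma}$.

Finally, given $u\in X_W$, put $U=-\operatorname{div}G_0*(un)$. Then

$$\nabla U=un-\operatorname{curl}G_0*Cu.\tag{3}$$

Plancherel's theorem gives $\|U\|_{H^1(\mathbb R^3\setminus\Gamma)}\le\|u\|_W$. Comparison with (2) gives $[U]=u$. ∎

In particular, $X_W$ is complete and embeds boundedly in $L^2(\Gamma)$.

We repeatedly use the following elementary duality. If $T:Y\to X$ is linear and onto, and $\|x\|\simeq\inf\{\|y\|:Ty=x\}$, then

$$\|\ell\|_{X'}\simeq\|\ell\circ T\|_{Y'},\tag{4}$$

with constants determined by those of the hypothesis.

*Proof of Theorem 1(a).* Put $g(x^\pm)=\pm f(x)$, so that $\int_\Gamma f[v]=\int_\Sigma gv$. Lemma 3 and (4) give $\|f\|_{X_W'}\simeq\|g\|_{H^{1/2}(\Sigma)'}$. The double integral in Lemma 1(i) equals $b(f)$. ∎

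## 4. Decomposing charges and currents

The identity

$$\operatorname{div}(u\,n\times\mathbf e_i)=\mathbf e_i\cdot Cu\tag{5}$$

shows that $\mathbf u\mapsto n\times\mathbf u$ is bounded from $X_W^3$ to $X_E$. Let $X_V^0$ be the subspace of $X_V$ with zero total charge on each component. It contains $\operatorname{div}X_E$. For a panel $F$, put $\beta_F=1_F/|F|$.

**Lemma 4.** The map $\mathbf u\mapsto\operatorname{div}(n\times\mathbf u)$ takes $X_W^3$ onto $X_V^0$. For a hinge $H=F\cup F'$, the charge $\beta_F-\beta_{F'}$ has a preimage supported in $H$.

*Proof.* In suitable Cartesian coordinates, $H$ is the graph of a piecewise affine function $g$ over a polygon $\omega$ that is star-shaped with respect to a disk. Let $\sigma\in H^{1/2}(H)'\cong\widetilde H^{-1/2}(\omega)$ have zero total charge.

On such a domain, the divergence maps $\widetilde H^{1/2}(\omega)^2$ onto the elements of $\widetilde H^{-1/2}(\omega)$ with zero integral [16]. So $\sigma=\operatorname{div}q$ with $q\in\widetilde H^{1/2}(\omega)^2$.

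Put $\mathbf u=\pm(q_2,-q_1,0)$ on $H$, with the sign of $n_3$, and $\mathbf u=0$ elsewhere. Its components belong to $X_W$. Indeed, continue the graph over the whole plane, extend $q_i$ to an $H^1$ function above it and by zero below it, and take the curl of the jump formula. A direct calculation gives

$$(n\times\mathbf u)\,dS=(q_1,q_2,q\cdot\nabla g)\,dx_1dx_2 .$$

Thus $\operatorname{div}(n\times\mathbf u)=\sigma$. This proves the second assertion.

By Lemmas 1 and 2 and the Hahn–Banach theorem, every $\sigma\in X_V$ is a sum of elements $\sigma_H\in H^{1/2}(H)'$. Work modulo the range of our map. Each $\sigma_H$ is then a multiple of some $\beta_F$. All the $\beta_F$ in one component are congruent, because its panels are joined by chains of hinges. So every element of $X_V^0$ is congruent to zero. ∎

The next lemma holds for any division of $\Gamma$ into panels.

**Lemma 5.** For each hinge $H=F\cup F'$, let $w_H\in X_E$ be supported in $H$, with $\operatorname{div}w_H=\beta_F-\beta_{F'}$. Let $Z$ be the space of divergence-free linear combinations of the $w_H$. Then every divergence-free $z\in X_E$ can be written as

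$$z=Cu+z_0,\qquad u\in X_W,\quad z_0\in Z,\quad\|u\|_W+\|z_0\|_V\lesssim\|z\|_V .$$

*Proof.* Let $\mathcal B$ be the space of germs along $\Gamma$ of smooth curl-free fields. We claim that any $B\in\mathcal B$ annihilating $Z$ is a gradient near $\Gamma$.

On a thin convex neighbourhood of each panel, write $B=\nabla\phi_F$ with $\langle\beta_F,\phi_F\rangle=0$. For a hinge, $\phi_F-\phi_{F'}$ is a constant $c_H$ on the overlap. Integration by parts gives $\langle w_H,B\rangle=c_H$.

The signed sum of the $w_H$ around a closed chain of hinges belongs to $Z$. The corresponding sum of the $c_H$ therefore vanishes. So we can add constants to the $\phi_F$ to make them agree across all hinges. Since there are no point contacts, they then also agree near every common vertex. This proves the claim.

Such a $B$ also annihilates $z$. As $Z$ is finite-dimensional, linear algebra gives $z_0\in Z$ such that $z'=z-z_0$ annihilates all of $\mathcal B$.

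The field $Y=\operatorname{curl}G_0*z'$ lies in $L^2(\mathbb R^3)^3$, is smooth off $\Gamma$, and satisfies $\operatorname{curl}Y=z'$. Regard a closed curve $\mathcal L\subset\mathbb R^3\setminus\Gamma$ as a line current. Its field $\operatorname{curl}G_0*\mathcal L$ belongs to $\mathcal B$, so

$$\oint_{\mathcal L}Y=\langle z',\operatorname{curl}G_0*\mathcal L\rangle=0 .$$

Hence $Y=\nabla U$ off $\Gamma$. Poincaré's inequality on each tetrahedron gives $U\in H^1(\Omega\setminus\Gamma)$. Taking the curl of (2) yields $z'=-C[U]$, and in particular $[U]\in X_W$. The bound follows from the open mapping theorem. ∎

Choose the $w_H$ of the form $n\times\mathbf u$, as Lemma 4 allows. The two lemmas then give

$$X_E=n\times X_W^3+CX_W .\tag{6}$$

*Proof of Theorem 1(b), (c).* Apply (4) to the bounded surjections

$$
(\mathbf u,\alpha)\mapsto\operatorname{div}(n\times\mathbf u)+\sum_c\alpha_c1_{\Gamma_c}\in X_V,\qquad
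(\mathbf u,u)\mapsto n\times\mathbf u+Cu\in X_E .
$$

Then use part (a) and the identities

$$
\langle n\times\mathbf u,E\rangle=-\int_\Gamma\mathbf u\cdot(n\times E),\qquad
\langle Cu,E\rangle=\int_\Gamma u\;n\cdot\operatorname{curl}E .\qquad∎
$$

## 5. Proof of Theorem 2

All constants are now independent of the mesh. The number of triangles at a vertex is bounded. Triangles that touch have comparable sizes, because there are no point contacts. The mesh lifts to $\Sigma$ with the same properties.

Put $\|g\|_h^2=\sum_th_t^{-1}\|g\|_{L^2(t)}^2$. Scaling gives, in our bases,

$$
\|u\|_h^2\simeq\mathbf x^*\operatorname{diag}(h_a)\,\mathbf x\ \text{ on }W_h,\qquad
\|j\|_h^2\simeq\mathbf x^*\operatorname{diag}(h_e^{-1})\,\mathbf x\ \text{ on }E_h.\tag{7}
$$

Let $Qv$ be the piecewise constant function given by the triangle means $v_t$. For $S=\Gamma$ or $\Sigma$, Jensen's inequality gives

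$$
\|v-Qv\|_h^2+\sum_{t\cap t'\ne\emptyset}h_t|v_t-v_{t'}|^2\lesssim\|v\|_{1/2,S}^2.\tag{8}
$$

**Lemma 6.** We have $\|j\|_{E,1}\lesssim\|j\|_h$ on $E_h$ and $\|u\|_W\lesssim\|u\|_h$ on $W_h$.

*Proof.* Let $j$ be a piecewise affine tangential field whose outgoing normal components sum to zero on every edge. Let $j_{t,e}$ be its flux out of $t$ through $e$, so $|j_{t,e}|\lesssim\|j\|_{L^2(t)}$. Choose one triangle $t(e)$ at each edge. Since $\operatorname{div}j$ is piecewise constant,

$$
\int_\Gamma v\operatorname{div}j=\sum_e\sum_{t\supset e}j_{t,e}\,(v_t-v_{t(e)}).
$$

By (8), this is $\lesssim\|j\|_h\|v\|_{1/2,\Gamma}$ in modulus. Lemma 1(ii) gives $\|\operatorname{div}j\|_V\lesssim\|j\|_h$. Also $\|j\|_V\lesssim\|j\|_{L^2}\lesssim\|j\|_h$. For $u\in W_h$, take $j=u\,n\times\mathbf e_i$ and use (5). ∎

**Lemma 7.** For $u\in X_W$,
$$\|AQu\|_W+\|u-AQu\|_h+\|u-Qu\|_h\lesssim\|u\|_W .$$

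*Proof.* Write $u=[v]$ with $\|v\|_{1/2,\Sigma}\lesssim\|u\|_W$. The last term is bounded by (8).

Let $v_h$ be continuous and piecewise affine on $\Sigma$, taking at each vertex one of the adjacent means $v_t$. By (8),

$$\|v-v_h\|_h^2+\sum_th_t\|\nabla v_h\|_{L^2(t)}^2\lesssim\|v\|_{1/2,\Sigma}^2.\tag{9}$$

We bound the double integral in $\|v_h\|_{1/2,\Sigma}^2$ by a splitting as in [17]. For a small fixed $c$, a path of length less than $ch_t$ starting in $t$ stays in the triangles touching $t$. Let $p\in t$ and $q\in t'$.

- Pairs with $\rho(p,q)<c\max(h_t,h_{t'})$ contribute $\lesssim\sum_th_t\|\nabla v_h\|_{L^2(t)}^2$. This follows by integrating $\nabla v_h$ along a shortest path, since $\int_{\rho<r}\rho^{-1}dq\lesssim r$.
- For the other pairs, write $v_h=v+(v_h-v)$ and use $\int_{\rho\ge r}\rho^{-3}dq\lesssim r^{-1}$. They contribute $\lesssim\|v\|_{1/2,\Sigma}^2+\|v-v_h\|_h^2$.

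Thus $\|v_h\|_{1/2,\Sigma}\lesssim\|u\|_W$. The function $u_h=[v_h]$ lies in $W_h$, since its signed values telescope around each edge. Lemma 3 and (9) give $\|u_h\|_W+\|u-u_h\|_h\lesssim\|u\|_W$.

The map $A$ is a projection onto $W_h$ and is bounded in $\|\cdot\|_h$. Hence

$$\|u_h-AQu\|_h=\|A(u_h-Qu)\|_h\lesssim\|u\|_W .$$

Lemma 6 and the triangle inequality finish the proof. ∎

**The matrix $\mathbf P_W$.** Consider the map $(u,r)\mapsto AQu+r$ from $X_W\times(W_h,\|\cdot\|_h)$ to $(W_h,\|\cdot\|_W)$. By Lemmas 6 and 7 it is uniformly bounded, and so is its right inverse $u\mapsto(u,u-AQu)$.

Let a functional $\ell$ on $W_h$ have the vector of values $\boldsymbol\ell$ on the basis. Then $\ell(AQu)=\int fu$, where $f=\sum_t(\mathbf A^T\boldsymbol\ell)_t\,1_t/|t|$. By (4), (7) and Theorem 1(a),

$$
\|\ell\|_{W_h'}^2\simeq b(f)+\boldsymbol\ell^*\operatorname{diag}(h_a^{-1})\boldsymbol\ell=\boldsymbol\ell^*\mathbf P_W\boldsymbol\ell.\tag{10}
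$$

This is the dual form of the first equivalence in Theorem 2.

**Lemma 8.** Let $w\in L^2(\Gamma)^3$ be tangential, with $\operatorname{div}w\in V_h$. There is $w_h\in E_h$ with $\operatorname{div}w_h=\operatorname{div}w$ and $\|w_h\|_h\lesssim\|w\|_h$.

*Proof.* For $q\in V_h$, put $|q|_h^2=\sum_eh_e\sum_{t,t'\supset e}|q_t-q_{t'}|^2$. The fluxes of $j\in E_h$ at each edge form an arbitrary zero-sum vector. So (7) gives

$$\sup_{j\in E_h}\frac{|\int q\operatorname{div}j|}{\|j\|_h}\simeq|q|_h .$$

By finite-dimensional duality, it suffices to prove $|\int q\operatorname{div}w|\lesssim|q|_h\|w\|_h$.

Take a continuous piecewise affine function whose value at each vertex is one of the adjacent $q_t$. Add a cubic bubble on each triangle to obtain $\tilde q$ with $Q\tilde q=q$. Triangles at a common vertex are joined by boundedly many hinges at that vertex. Therefore

$$\sum_th_t\|\nabla_\Gamma\tilde q\|_{L^2(t)}^2\lesssim|q|_h^2 .$$

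Extend $\tilde q$ to a Lipschitz function on $\mathbb R^3$ and mollify. The mollifications converge uniformly, and their tangential gradients converge weak-* on each panel. This justifies

$$\int q\operatorname{div}w=\int\tilde q\operatorname{div}w=-\int w\cdot\nabla_\Gamma\tilde q .$$

The Cauchy–Schwarz inequality gives the required bound. ∎

Let $Y_h=(W_h,\|\cdot\|_W)^3\times(E_h,\|\cdot\|_h)$, and define $T_h:Y_h\to E_h$ by $T_h(\mathbf u,w)=\Pi(n\times\mathbf u)+w$.

**Lemma 9.** We have $\|T_hy\|_{L^2}+\|\operatorname{div}T_hy\|_V\lesssim\|y\|$. Every $\sigma\in V_h\cap X_V^0$ equals $\operatorname{div}T_hy$ for some $y$ with $\|y\|\lesssim\|\sigma\|_V$.

*Proof.* On piecewise affine fields, $\Pi$ is $L^2$-bounded and preserves the divergence on each triangle. The first claim follows from (5) and Lemma 6.

For the second, Lemma 4 gives $\sigma=\operatorname{div}(n\times\mathbf u)$ with $\|\mathbf u\|_W\lesssim\|\sigma\|_V$. Put $\mathbf u_h=AQ\mathbf u$ and $w=n\times(\mathbf u-\mathbf u_h)$. Then $\operatorname{div}w\in V_h$, and Lemma 7 gives $\|\mathbf u_h\|_W+\|w\|_h\lesssim\|\sigma\|_V$. Take $y=(\mathbf u_h,w_h)$, with $w_h$ from Lemma 8. ∎

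By (7) and (10), every functional $\ell$ on $E_h$ satisfies

$$\|\ell\circ T_h\|_{Y_h'}^2\simeq\boldsymbol\ell^*\mathbf R\boldsymbol\ell.\tag{11}$$

**The matrix $\mathbf P_V$.** The total charge on each component is a bounded functional on $X_V$. By Lemma 9, the map $(y,\alpha)\mapsto\operatorname{div}T_hy+\sum_c\alpha_c1_{\Gamma_c}$ onto $V_h$ therefore satisfies the hypothesis of (4) uniformly. With (11), this gives $\|\ell\|_{V_h'}^2\simeq\boldsymbol\ell^*\mathbf P_V\boldsymbol\ell$.

**The matrix $\mathbf P_E$.** Given $j\in E_h$, apply Lemma 9 to $\sigma=\operatorname{div}j$. Then $z=j-T_hy$ is divergence-free, and $\|z\|_V\lesssim\|j\|_V+\|\operatorname{div}j\|_V$.

Apply Lemma 5, taking for $w_H$ the RWG functions of the original panel mesh. We get $z=Cu+z_0$, with $z_0$ in the space $Z$ represented by $\mathbf Z$.

Now $Cu=z-z_0$ is a divergence-free element of $E_h$, hence piecewise constant. So $u$ is affine on each triangle, and the line terms in (1) vanish. That is, $u\in W_h$. We have shown

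$$
j=T_hy+Cu+z_0,\qquad
\|y\|^2+k^2\big(\|u\|_W^2+\|z_0\|_V^2\big)\lesssim\|j\|_{E,k}^2 .
$$

By Lemma 9, the reverse inequality holds for every decomposition of this form. Both constants are uniform for $k\le k_0$. Now (4), (10) and (11) give $\|\ell\|_{E_h'}^2\simeq\boldsymbol\ell^*\mathbf P_E\boldsymbol\ell$.

Finally, suppose that $\mathbb R^3\setminus\Gamma$ is connected. If $Cu=0$, the function $U\in L^2$ in (3) is constant off $\Gamma$. So $U=0$ and $u=0$. Since $u\mapsto un$ is compact from $X_W$ to $X_V^3$, it follows that $\mathsf W_0(u,u)\simeq\|u\|_W^2$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

**Approximation.** Take any sequence of admissible meshes with $h\to0$. The spaces $V_h$ approximate every element of $X_V$, by Lemma 1(ii).

If $v$ is Lipschitz on $\Sigma$, its nodal interpolation error is $O(h)$ and is uniformly Lipschitz. The squared $H^{1/2}$ norm of the error is therefore $O(h)$. By density and Lemma 3, the spaces $W_h$ approximate every element of $X_W$.

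For $j\in X_E$, write $j=n\times\mathbf u+Cu$ by (6). Choose discrete $\mathbf u_h\to\mathbf u$ and $u_h\to u$. The field $(I-\Pi)(n\times\mathbf u_h)$ is divergence-free. Since $\Pi$ reproduces constants on each triangle, Lemma 7 bounds its $L^2$ norm by a multiple of

$$\|\mathbf u_h-Q\mathbf u_h\|_{L^2}\lesssim h^{1/2}\|\mathbf u_h\|_W .$$

Thus $\Pi(n\times\mathbf u_h)+Cu_h\to j$ in $X_E$.

**Injectivity.** We have
$$\operatorname{Im}\mathsf V_k(\sigma,\sigma)=\frac{k}{16\pi^2}\int_{S^2}|\hat\sigma(k\vartheta)|^2\,d\vartheta .$$
Hence the imaginary parts of the three quadratic forms are nonzero multiples of the squared far-field norms of

$$G_k*\sigma,\qquad\operatorname{div}G_k*(un),\qquad\operatorname{curl}G_k*j .$$

These fields lie in $L^2_{\rm loc}(\mathbb R^3)$. For a null vector of a form, Rellich's lemma and connectedness show that its field vanishes almost everywhere. Applying $\Delta+k^2$, $\nabla$ or curl, respectively, shows that $\sigma$, $un$ or $j$ lies in $L^2_{\rm loc}(\mathbb R^3)$. Being supported on a null set, it is zero.

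**Stability.** After a cutoff at large distances, $G_k-G_0$ belongs to $W^{2,1}(\mathbb R^3)$. It depends continuously on $k$ in that space and has norm $O(k)$ as $k\to0$. Its Fourier transform is $o(|\xi|^{-2})$ at infinity. So $\mathsf V_k-\mathsf V_0$ is a compact form on $X_V$, is continuous in $k$, and has norm $O(k)$.

Thus $\mathsf V_k$ and $\mathsf W_k$ are injective compact perturbations of coercive forms. Their discrete inf-sup conditions follow from approximation by the standard Galerkin theorem.

For $\mathsf E_k$ we use a compactness argument in the spirit of [12]. By Lemma 9, for every $j\in E_h$ there is $w\in E_h$ with

$$\operatorname{div}w=\operatorname{div}j,\qquad\|w\|_{L^2}\lesssim\|\operatorname{div}j\|_V.\tag{12}$$

Suppose stability fails. Then there are meshes with $h\to0$ and unit vectors $j_h\in E_h$ such that $\|\mathsf E_k(j_h,\cdot)\|_{E_h'}\to0$. Approximation and injectivity imply $j_h\rightharpoonup0$ in $X_E$.

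Choose $w_h$ by (12). By Lemma 1(ii), a subsequence converges strongly in $X_V^3$. Hence $\mathsf V_k(j_h,w_h)\to0$. Since $\mathsf E_k(j_h,w_h)\to0$, we obtain $\mathsf V_k(\operatorname{div}j_h,\operatorname{div}j_h)\to0$. Compactness of $\mathsf V_k-\mathsf V_0$ gives $\|\operatorname{div}j_h\|_V\to0$.

Then $\mathsf E_k(j_h,j_h)\to0$ gives $\|j_h\|_V\to0$ in the same way. This contradicts the normalization.

By continuity, the result is uniform for $k$ in compact subsets of $(0,\infty)$. For small $k$, test with $j'=2w-j$, where $w$ is given by (12). Then $\|j'\|_{E,k}\lesssim\|j\|_{E,k}$, and on every mesh

$$
\mathsf E_k(j,j')=\mathsf V_k(\operatorname{div}j,\operatorname{div}j)+k^2\mathsf V_k(j,j)-2k^2\mathsf V_k(j,w)=(1+O(k))\,\|j\|_{E,k}^2 .
$$

This proves uniformity on $(0,k_0]$.

Weak limits of Galerkin solutions solve the continuous equations, and injectivity gives uniqueness. Quasi-optimality and convergence follow from stability and approximation. By Theorem 2, continuity and the inf-sup condition are equivalent to the stated singular value bounds. ∎

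**Point contacts must be excluded.** Let two triangles $F,F'$ meet only at the origin, with angles $\alpha,\alpha'$ there. Take a radial cutoff $\chi$ of small support, equal to one near the origin. Put $j=\chi x/(\alpha|x|^2)$ on $F$ and $j=-\chi x/(\alpha'|x|^2)$ on $F'$.

The components of $j$ lie in $L^{3/2}(\Gamma)\subset X_V$, and the two point sources cancel. So $j\in X_E$, and $\operatorname{div}j$ has nonzero total charge on $F$. This charge is a continuous functional, since $1_F\in H^{1/2}(\Gamma)$. It vanishes for every RWG field. Hence RWG fields are not dense in $X_E$.

## 7. Proof of Theorem 4

### Step 1. The disk

Let $D$ be the unit disk, with $\varrho_0=1-|z|^2$ and $k=0$. We use the following facts from [1]; for the first, see also [4].

- $\overline V_D=W_D^{-1}$.
- The projected spherical harmonics $y_l^m$ with a given parity of $l+m$ are orthogonal in $L^2(\varrho_0^{-1/2}dz)$, and all have the same norm. Those with $l+m$ even span the polynomials.
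- With
$$\Lambda_l^m=\frac{\Gamma(\frac{l+m+1}2)\,\Gamma(\frac{l-m+1}2)}{\Gamma(\frac{l+m+2}2)\,\Gamma(\frac{l-m+2}2)},$$
we have $V_D(y_l^m/\sqrt{\varrho_0})=\frac14\Lambda_l^my_l^m$ for $l+m$ even, and $\overline V_D(y_l^m/\sqrt{\varrho_0})=\Lambda_l^my_l^m$ for $l+m$ odd.
- Up to sign, $\partial_\pm=\partial_1\pm i\partial_2$ maps $y_l^m$ to $\sqrt{(l\mp m)(l\pm m+1)}\;y_l^{m\pm1}/\sqrt{\varrho_0}$.

As Hermitian forms, $\overline W_D=\frac12\sum_\pm\partial_\pm^*\overline V_D\partial_\pm$. The recursion for the Gamma function gives

$$(l\mp m)(l\pm m+1)\,\Lambda_l^{m\pm1}=4/\Lambda_l^m\qquad(m\ne\pm l).$$

For $m=\pm l$ the corresponding term is absent, because $\partial_\pm y_l^{\pm l}=0$. So for $l+m$ even, $V_D\overline W_D$ multiplies $y_l^m$ by $1$ if $|m|<l$, by $\frac12$ if $|m|=l>0$, and by $0$ if $l=0$. Polynomials are dense in $H^{1/2}(D)$. Conjugating by $V_D$, we conclude that

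$$(\overline W_DV_D-I)(2\overline W_DV_D-I)\ \text{ has rank one.}\tag{13}$$

This corrects Propositions 4.1 and 4.3 of the arXiv version of [1], which identify the curl form with $V_D^{-1}$ up to rank one. For example, $\langle V_D^{-1}z_1,z_1\rangle=16/3$, whereas $\langle\overline W_Dz_1,z_1\rangle=8/3$. The spectral equivalence used for preconditioning is unaffected.

### Step 2. A compactness criterion

For $z,w\in D$, write

$$\delta=|z-w|,\quad d=\varrho_0(z),\quad d'=\varrho_0(w),\quad s=\sqrt{dd'},\quad m=\delta+d+d'\simeq\delta+s .$$

Call a kernel $R$ *negligible* if it is $C^1$ off the diagonal and

$$
|R|\lesssim\frac sm,\qquad
|\nabla_zR|\lesssim\frac sm\Big(\frac1\delta+\frac1d\Big),\qquad
|\nabla_wR|\lesssim\frac sm\Big(\frac1\delta+\frac1{d'}\Big).
$$

**Lemma 10.** A negligible kernel defines a compact operator $H^{-1/2}(D)\to\widetilde H^{1/2}(D)$.

*Proof.* Extend $R$ by zero to $\mathbb R^2\times\mathbb R^2$. For fixed $w$ it is bounded and tends to zero at $\partial D$, so its distributional gradient in $z$ is the pointwise one. Moreover,

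$$|\nabla_zR|\lesssim\delta^{-1}+(d\delta)^{-1/2}.$$

The first majorant satisfies Schur's test. The second has finite mixed norm in $L^{3/2}_z(L^3_w)$. Both bounds tend to zero on restriction to $\{\min(\delta,d)<\varepsilon\}$ as $\varepsilon\to0$. So $\nabla_zR$ is a norm limit, on $L^{3/2}$, of operators with bounded and compactly supported kernels. Hence $R:L^{3/2}\to W^{1,3/2}$ is compact.

The same holds for the transposed kernel, so $R:W^{-1,3}\to L^3$ is bounded. Complex interpolation at the midpoint gives a bounded map $H^{-1/2}(\mathbb R^2)\to H^{1/2}(\mathbb R^2)$.

Let $J_\varepsilon$ be mollifiers. Then $(I-J_\varepsilon)R$ tends to zero in norm at the first endpoint and stays bounded at the second. It therefore tends to zero at the midpoint. Each $J_\varepsilon R$ is compact there, so $R$ is compact.

Both $R$ and its transpose take values supported in $\overline D$. Thus $Rf\in\widetilde H^{1/2}(D)$, and $Rf$ depends only on $f|_D$. ∎

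### Step 3. Conformal charts

Each point of $\overline\Gamma$ has a neighbourhood parametrized by a smooth conformal map $\psi$ from a convex, relatively open subset of $\overline D$. At a boundary point, combine isothermal coordinates with the Riemann map of a small smooth subdomain that shares a boundary arc with $\Gamma$. The Riemann map is smooth up to the boundary by the Kellogg–Warschawski theorem.

Let $\gamma$ be the conformal factor. Define $\alpha,\beta$ by

$$
|\psi(z)-\psi(w)|=\sqrt{\gamma(z)\gamma(w)}\;\delta e^{\alpha},\qquad
\sqrt{\varrho(\psi(z))\,\varrho(\psi(w))}=\sqrt{\gamma(z)\gamma(w)}\;se^{\beta}.
$$

By conformality, the smooth function $|\psi(z)-\psi(w)|^2-\gamma(z)\gamma(w)\delta^2$ vanishes to third order on the diagonal. By the normalization of $\varrho$, the smooth positive function $\varrho\circ\psi/(\gamma\varrho_0)$ equals one on $\partial D$. Hence, locally,

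$$|\alpha|\lesssim\delta,\qquad|\beta|\lesssim d+d',\qquad|\nabla\alpha|+|\nabla\beta|\lesssim1.\tag{14}$$

Put $\kappa(r,s)=\frac2{\pi^2r}\arctan\frac sr$. Then $s\partial_s\kappa=\frac2{\pi^2}\frac{s}{r^2+s^2}$ and $r\partial_r\kappa=-\kappa-s\partial_s\kappa$. It follows that

$$
|(r\partial_r)^i\kappa|\lesssim\frac{s}{r(r+s)},\qquad
|(r\partial_r)^i(s\partial_s)^j\kappa|\lesssim\frac s{(r+s)^2}\quad(j\ge1).\tag{15}
$$

By homogeneity, the kernel of $\overline V$ in the chart is $(\gamma(z)\gamma(w))^{-1/2}(\kappa(\delta,s)+R)$, where

$$
R=\int_0^1\big(\alpha\,r\partial_r\kappa+\beta\,s\partial_s\kappa\big)(\delta e^{t\alpha},se^{t\beta})\,dt .
$$

By (14) and (15), $|R|\lesssim s/m$. A $z$-derivative falling on the prefactor $\alpha$ or $\beta$ gives $O(s/(\delta m))$. One falling on the arguments gives $O\big((s/m)(\delta^{-1}+d^{-1})\big)$. The $w$-derivatives are symmetric. So $R$ is negligible after cutting off to the chart.

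### Step 4. Conclusion

Between disjoint charts, the kernel of $\overline V$ is $s$ times a smooth function, so it is negligible. By (15), so is $g(z,w)\kappa(\delta,s)$ for any smooth $g$ vanishing on the diagonal. Steps 1–3 therefore show that $\overline V$ is bounded and commutes with smooth multipliers modulo compact operators. The same follows for $\overline W$, because $H^{1/2}(\Gamma)\subset H^{-1/2}(\Gamma)$ is compact.

Write $\equiv$ for equality modulo compact operators after cutting off to a chart. We have $dS=\gamma^2dz$. In a smooth orthonormal frame, $n\times\nabla$ is $\gamma^{-1}$ times the rotated planar gradient. Hence

$$\overline V\equiv\gamma\,\overline V_D,\qquad\overline W\equiv\gamma^{-1}\overline W_D .$$

The operators $V_k$ and $W_k$ are restrictions of classical pseudodifferential operators on the closed surface, with principal symbols $1/(2|\xi|)$ and $|\xi|/2$. So they too commute with smooth multipliers modulo compact operators, and

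$$V_k\equiv\gamma V_D,\qquad W_k\equiv\gamma^{-1}W_D .$$

In each chart, therefore, $\overline VW_k\equiv I$ and $\overline WV_k\equiv\overline W_DV_D$. A partition of unity and (13) show that $\overline VW_k-I$ and $(\overline WV_k-I)(2\overline WV_k-I)$ are compact. Expanding the last product gives the second identity of Theorem 4. ∎

## 8. Scope

The discrete results concern lowest-order elements on shape-regular meshes. They do not cover anisotropic refinement. The constants depend on the geometry, and no uniformity is claimed as $k\to\infty$. On screens with corners or junctions we prove spectral equivalence; the identities modulo compact operators are proved only for smooth screens.

## References

1. R. Hiptmair, C. Jerez-Hanckes, C. Urzúa-Torres, *Closed-form exact inverses of the weakly singular and hypersingular operators on disks*, arXiv:1703.08556.
2. R. Hiptmair, C. Jerez-Hanckes, C. Urzúa-Torres, *Optimal operator preconditioning for Galerkin boundary element methods on 3-dimensional screens*, SIAM J. Numer. Anal. 58 (2020).
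3. R. Hiptmair, C. Urzúa-Torres, *Preconditioning the EFIE on screens*, Math. Models Methods Appl. Sci. 30 (2020).
4. H. Gimperlein, J. Stocek, C. Urzúa-Torres, *Optimal operator preconditioning for pseudodifferential boundary problems*, arXiv:1905.03846.
5. F. Alouges, M. Averseng, *Quasi-local and frequency-robust preconditioners for the Helmholtz first-kind integral equations on the disk*, ESAIM: M2AN 58 (2024), 793–831.
6. R. Stevenson, R. van Venetië, *Uniform preconditioners for problems of negative order*, Math. Comp. 89 (2020); *Uniform preconditioners for problems of positive order*, Comput. Math. Appl. 79 (2020).
7. X. Claeys, R. Hiptmair, *Integral equations on multi-screens*, Integral Equations Operator Theory 77 (2013), 167–197; *Integral equations for electromagnetic scattering at multi-screens*, ibid. 84 (2016), 33–68.
8. X. Claeys, L. Giacomel, R. Hiptmair, C. Urzúa-Torres, *Quotient-space boundary element methods for scattering at complex screens*, BIT 61 (2021).
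9. K. Cools, C. Urzúa-Torres, *Calderón preconditioning for acoustic scattering at multi-screens*, arXiv:2212.00646.
10. M. Averseng, X. Claeys, R. Hiptmair, *Boundary element methods for the Laplace hypersingular integral equation on multiscreens: a two-level substructuring preconditioner*, arXiv:2310.09204.
11. M. Averseng, *Jump-preserving polynomial interpolation in non-manifold polyhedra*, arXiv:2211.08223.
12. A. Buffa, S. H. Christiansen, *The electric field integral equation on Lipschitz screens: definitions and numerical approximation*, Numer. Math. 94 (2003).
13. S. K. Lintner, O. P. Bruno, *A generalized Calderón formula for open-arc diffraction problems: theoretical considerations*, arXiv:1204.3699; O. P. Bruno, S. K. Lintner, *A high-order integral solver for scalar problems of diffraction by screens and apertures in three dimensional space*, arXiv:1208.5173.
14. R. Hiptmair, J. Xu, *Nodal auxiliary space preconditioning in H(curl) and H(div) spaces*, SIAM J. Numer. Anal. 45 (2007), 2483–2509.
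15. A. Jonsson, H. Wallin, *Function Spaces on Subsets of $\mathbb R^n$*, Harwood, 1984.
16. M. Costabel, A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010).
17. B. Faermann, *Localization of the Aronszajn–Slobodeckij norm and application to adaptive boundary element methods, Part II*, Numer. Math. 92 (2002).
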